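\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\law}{\overset{\mathrm{law}}{=}}
\newcommand{\convlaw}{\overset{\mathrm{law}}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{\mathfrak{Re}}}
\renewcommand{\Im}{\operatorname{\mathfrak{Im}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[The characteristic polynomial: a proof by cofactors]
{The characteristic polynomial of a random unitary matrix: a proof by cofactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bourgade, Hughes, Nikeghbali and
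Yor that the characteristic polynomial of a Haar distributed unitary
matrix, at a point of the unit circle, has the law of a product of
independent random variables. The proof consists in applying the matrix to
a vector of cofactors and comparing lengths. It needs no reflections, no
Schur complements and no reduction to a smaller unitary matrix. We then
deduce the joint law of the modulus and the argument, the Mellin--Fourier
transform and the central limit theorem of Keating and Snaith, and the
corresponding product for $SO(2N)$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}

Keating and Snaith \cite{KeaSna} used the characteristic polynomial of a
random unitary matrix to predict the value distribution of the Riemann zeta
function on the critical line. From Selberg's integral they computed the
moments of this polynomial, and found that its logarithm is asymptotically
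Gaussian. Bourgade, Hughes, Nikeghbali and Yor \cite{BHNY} traced both
facts to a single identity in law. Our aim is to give a simpler proof of
that identity.

Let $V$ be Haar distributed on the unitary group $U(N)$, and put
$Z_N:=\det(I_N-V)$. The main result of \cite{BHNY} (Proposition 2.2 there)
is that, for every $\theta\in\RR$,
\begin{equation}\label{eq:main}
\det(I_N-e^{\ii\theta}V)\law
\prod_{j=1}^N\left(1+e^{\ii\theta_j}\sqrt{\beta_{1,j-1}}\right).
\end{equation}
The variables on the right are independent, the $\theta_j$ are uniform on
$[0,2\pi]$, and $\beta_{a,b}$ has density proportional to
$u^{a-1}(1-u)^{b-1}$ on $(0,1)$, with the convention $\beta_{1,0}=1$.

The identity also holds for logarithms. We write $\Log$ for the principal
branch and, as in \cite{KeaSna,BHNY}, we set
\[
\log Z_N:=\sum_{n=1}^N\Log(1-\lambda_n),\qquad \arg Z_N:=\Im\log Z_N,
\]
where the $\lambda_n$ are the eigenvalues of $V$. Provided $Z_N\neq0$, this
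is the value reached at $r=1$ by the continuous logarithm of
$\det(I_N-rV)$, $0\leq r\leq1$, which starts from $0$.

In Section~\ref{section:Minors} we prove \eqref{eq:main} and its
logarithmic form by revealing the rows of $V$ one at a time. The remaining
sections contain the consequences. In Section~\ref{section:Joint} a change
of variables gives the joint law of $(\arg Z_N,|Z_N|)$, and from it the
Mellin--Fourier transform. Section~\ref{section:CLT} treats the central
limit theorem, and Section~\ref{section:Orth} the group $SO(2N)$. All these
statements are known, and our contribution is the argument of
Section~\ref{section:Minors}. No result on random matrices is assumed
beyond the invariance of the Haar measure.

We know of three earlier routes to \eqref{eq:main}. That of \cite{BHNY},
shortened and extended by Bourgade, Nikeghbali and Rouault \cite{BNR2},
builds the Haar measure from complex reflections; see \cite{SSD} for
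truncated matrices. A second \cite{BNR1} combines Szeg\H{o}'s recursion
with the theorem of Killip and Nenciu \cite{KN} on Verblunsky coefficients.
The third, and the shortest, is contained in earlier work of Neretin
\cite{Ner}, who projects $U(N)$ onto $U(N-1)$ by a Schur complement; see
also Olshanski \cite{Ols}. At the end of Section~\ref{subsection:Product}
we compare our proof with these and say what it owes to them.

\section{Decomposition along the principal minors}\label{section:Minors}

\subsection{The product of independent random variables}
\label{subsection:Product}

Let $\xi_1,\xi_2,\dots$ be independent of each other and of $V$, where
$\xi_j$ is the first coordinate of a uniform point of the unit sphere of
$\CC^j$. Such a point can be written $g/\|g\|$ with $g$ a standard complex
Gaussian vector. The $|g_i|^2$ are i.i.d.\ exponential variables, and the
argument of $g_1$ is uniform and independent of them, so
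\begin{equation}\label{eq:xi}
\xi_j\law-\xi_j\law e^{\ii\theta_j}\sqrt{\beta_{1,j-1}}.
\end{equation}

\begin{thm}\label{thm:minors}
Let $D_k$ be the determinant of the upper left $k\times k$ block of
$I_N-V$, and let $D_0=1$. Then
\[
(D_k)_{1\leq k\leq N}\law
\big((1-\xi_N)(1-\xi_{N-1})\cdots(1-\xi_{N-k+1})\big)_{1\leq k\leq N}.
\]
In particular, \eqref{eq:main} holds.
\end{thm}

\begin{proof}
Fix $k$ and put $m=N-k+1$. Let $x_1,\dots,x_k$ be the cofactors of the last
row of the $k\times k$ block, and let
$x=(x_1,\dots,x_k,0,\dots,0)^T\in\CC^N$. This vector depends only on the
first $k-1$ rows of $V$, and $x_k=D_{k-1}$. By Laplace expansion, the $i$th
coordinate of $(I_N-V)x$ is $D_k$ for $i=k$, and is $0$ for $i<k$ (a
determinant with two equal rows). Thus, for some $y\in\CC^m$,
\[
Vx=(x_1,\dots,x_{k-1},y_1,\dots,y_m)^T,\qquad D_k=D_{k-1}-y_1.
\]
Since $\|Vx\|=\|x\|$, we have $\|y\|=|x_k|=|D_{k-1}|$.

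Replace $V$ by $\diag(I_{k-1},Q)\,V$, with $Q$ Haar distributed on $U(m)$
and independent of $V$. This preserves the law of $V$, leaves the first
$k-1$ rows (hence $x$) unchanged, and turns $y$ into $Qy$. So, given these
rows, $y$ is uniform on the sphere of radius $|D_{k-1}|$ in $\CC^m$, and
$D_k$ has the law of $D_{k-1}(1-\xi_m)$. As these rows determine
$D_1,\dots,D_{k-1}$, this identifies the joint law of the $D_k$.

Finally, \eqref{eq:main} follows from $D_N=Z_N$, from \eqref{eq:xi} and
from $e^{\ii\theta}V\law V$.
\end{proof}

{\it Comments about the earlier proofs.}
The proofs by reflections and by Schur complements both pass from $V$ to a
Haar distributed matrix of size $N-1$ and start again. In
\cite{BHNY,BNR2} this takes a theorem on the generation of the Haar
measure, a complex reflection with prescribed first column, and an identity
for the determinant. In \cite[Section 1]{Ner} one defines a rational map on
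$U(N)$ outside a null set, and shows that its values are unitary, that they
are Haar distributed and independent of the corner entry, and that the
determinant factors accordingly. The proof by orthogonal polynomials
\cite{BNR1} is brief, but takes the independence and the beta laws from
\cite{KN}. Above, there is no reduced matrix whose unitarity or law has to
be established, and nothing is inverted, so there is no exceptional set.
One vector, polynomial in the entries of $V$, suffices for each factor.

The factors themselves are not new. After the change $V\mapsto-V$, the
ratios $D_k/D_{k-1}$ are those of \cite[Sections 1.3 and 1.5]{Ner}, and
$y/D_{k-1}$ is, up to sign, the first column of Neretin's reduced matrix.
Cancelling equal coordinates in $\|Vx\|=\|x\|$ is the device by which
Olshanski \cite[Lemma 3.1]{Ols} shows that this matrix is unitary. A phase
is absorbed into a rotation invariant variable in the same way in
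\cite[Section 2.2]{BNR1}, and revealing rows successively is standard for
determinants with independent entries (see \cite{TV}). Our observation is
that, with the cofactor vector, these ideas give the law of each factor
directly from $V$.

\subsection{The branch of the logarithm}

Theorem~\ref{thm:minors} only describes $\arg Z_N$ modulo $2\pi$. As in
\cite[Section 4.1]{BHNY}, we remove the ambiguity by continuity in $r$. The
cofactor vector supplies the bound that is needed.

\begin{prop}\label{prop:log}
Almost surely, $\log Z_N=\sum_{k=1}^N\Log(D_k/D_{k-1})$. Consequently
\begin{equation}\label{eq:log}
\log Z_N\law\sum_{j=1}^N\Log(1-\xi_j).
\end{equation}
\end{prop}

\begin{proof}
For $0\leq r\leq1$, define the minors $D_k(r)$ and the vector $x$ as
before, from the matrix $I_N-rV$. Only the $k$th coordinate contributes to
the scalar product of $x$ with $(I_N-rV)x$, so
\[
\Re\big(\overline{D_{k-1}(r)}\,D_k(r)\big)
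=\Re\big(\overline{x}^T(I_N-rV)x\big)\geq(1-r)\|x\|^2
\geq(1-r)|D_{k-1}(r)|^2.
\]
For $r<1$, induction on $k$ shows that no $D_k(r)$ vanishes and that every
ratio $D_k(r)/D_{k-1}(r)$ has positive real part. By
Theorem~\ref{thm:minors} the same is almost surely true at $r=1$, because
$|\xi_j|\leq1$ and $\xi_j\neq1$ almost surely. Hence
$\sum_k\Log(D_k(r)/D_{k-1}(r))$ is a continuous logarithm of
$\det(I_N-rV)$ on $[0,1]$. It vanishes at $r=0$, so its value at $r=1$ is
$\log Z_N$.
\end{proof}

\section{The modulus and the argument}\label{section:Joint}

In \cite{BHNY} the joint law of $(\arg Z_N,|Z_N|)$ is identified by
computing two Mellin--Fourier transforms with hypergeometric series. Here
we read it from the density of a single factor, and obtain the transform
afterwards.

\subsection{The joint law}

Let $W_j$ have density proportional to $(\cos w)^{2j-2}$ on
$(-\pi/2,\pi/2)$. We take all the variables $W_j$ and $\beta_{j,j-1}$,
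$j\geq1$, independent.

\begin{lem}\label{lem:polar}
For every $j\geq1$, we have
$1-\xi_j\law2\beta_{j,j-1}\cos(W_j)\,e^{\ii W_j}$.
\end{lem}

\begin{proof}
For $j=1$ the right hand side is $1+e^{2\ii W_1}$, with $2W_1$ uniform on
$(-\pi,\pi)$, and the claim is clear. For $j\geq2$, \eqref{eq:xi} shows
that $\xi_j$ has density proportional to $(1-|z|^2)^{j-2}$ on the open unit
disc. Parametrize this disc by
\[
1-z=2u\cos(w)\,e^{\ii w},\qquad 0<u<1,\quad|w|<\pi/2.
\]
Then $1-|z|^2=4u(1-u)\cos^2w$, and the area element is
$4u\cos^2w\,\dd u\,\dd w$. The density of $(u,w)$ is therefore proportional
to $u^{j-1}(1-u)^{j-2}(\cos w)^{2j-2}$, as is that of
$(\beta_{j,j-1},W_j)$.
\end{proof}

Inserting this in \eqref{eq:log} and separating the real and imaginary
parts, we obtain the second decomposition of \cite{BHNY} (Theorem 3.2
there).

\begin{thm}\label{thm:joint}
With the above notation,
\[
\big(\arg Z_N,\ |Z_N|\big)\law
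\Bigg(\sum_{j=1}^NW_j,\ \prod_{j=1}^N2\beta_{j,j-1}\cos W_j\Bigg).
\]
\end{thm}

\subsection{The Mellin--Fourier transform}

We use Cauchy's form of the beta integral \cite[(5.12.5)]{DLMF}: for
$\Re p>-1$ and $s\in\CC$,
\begin{equation}\label{eq:Cauchy}
\int_{-\pi/2}^{\pi/2}(2\cos w)^pe^{\ii sw}\,\dd w
=\frac{\pi\,\Gamma(1+p)}
{\Gamma\left(1+\frac{p+s}{2}\right)\Gamma\left(1+\frac{p-s}{2}\right)}.
\end{equation}

\begin{cor}[\cite{KeaSna}]
For $\Re t>-1$ and $s\in\CC$, and in particular whenever $\Re(t\pm s)>-1$,
\[
\E\left[|Z_N|^te^{\ii s\arg Z_N}\right]
=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+t)}
{\Gamma\left(j+\frac{t+s}{2}\right)\Gamma\left(j+\frac{t-s}{2}\right)}.
\]
\end{cor}

\begin{proof}
Euler's beta integral, and \eqref{eq:Cauchy} with $p=2j-2+t$ divided by its
value at $t=s=0$, give
\begin{align*}
\E\left[\beta_{j,j-1}^t\right]
&=\frac{\Gamma(j+t)\,\Gamma(2j-1)}{\Gamma(j)\,\Gamma(2j-1+t)},\\
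\E\left[(2\cos W_j)^te^{\ii sW_j}\right]
&=\frac{\Gamma(2j-1+t)\,\Gamma(j)^2}
{\Gamma(2j-1)\,\Gamma\left(j+\frac{t+s}{2}\right)
\Gamma\left(j+\frac{t-s}{2}\right)}.
\end{align*}
For $j=1$ both sides of the first line equal $1$. By
Theorem~\ref{thm:joint}, the transform is the product of these two
expressions over $1\leq j\leq N$.
\end{proof}

\section{The central limit theorem}\label{section:CLT}

Following \cite[Section 4.1]{BHNY}, we replace $\Log(1-\xi_j)$ by $-\xi_j$.
A single $L^2$ estimate controls the error.

\begin{thm}[\cite{KeaSna}]
Let $\mathcal N_1,\mathcal N_2$ be independent standard normal variables.
As $N\to\infty$,
\[
\frac{\log Z_N}{\sqrt{\frac12\log N}}\convlaw\mathcal N_1+\ii\mathcal N_2.
\]
\end{thm}

\begin{proof}
By \eqref{eq:xi}, $\E|\xi_j|^2=1/j$ and $\E|\xi_j|^4=2/(j(j+1))$. Write
$\Log(1-\xi_j)=-\xi_j-R_j$, where $R_j=\sum_{\ell\geq2}\xi_j^\ell/\ell$
almost surely. By rotation invariance the powers $\xi_j^\ell$ are centered
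and orthogonal, and they are bounded by $1$, so the series also converges
in $L^2$. The $R_j$ are thus independent and centered, and
\[
\E\Bigg|\sum_{j=1}^NR_j\Bigg|^2
=\sum_{j=1}^N\sum_{\ell\geq2}\frac{\E|\xi_j|^{2\ell}}{\ell^2}
\leq\sum_{j=1}^N\E|\xi_j|^4\leq2.
\]
In view of \eqref{eq:log}, we may therefore replace $\log Z_N$ by
$S_N=-\sum_{j\leq N}\xi_j$. The variables $\Re\xi_j$ are independent and
centered, with variances $1/(2j)$ and summable fourth moments. Lyapunov's
theorem gives $\Re S_N/\sqrt{\frac12\log N}\convlaw\mathcal N_1$. As the
law of $S_N$ is rotation invariant, its projection on any other direction
has the same limit, and the Cram\'er--Wold theorem concludes the proof.
\end{proof}

\section{The orthogonal case}\label{section:Orth}

Let $\eta_1,\eta_2,\dots$ be independent, with $\eta_j$ the first
coordinate of a uniform point of the unit sphere of $\RR^j$. Then $\eta_1$
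is a fair sign. For $j\geq2$, normalizing a real Gaussian vector shows that
\[
\eta_j\law-\eta_j\law\epsilon_j\sqrt{\beta_{\frac12,\frac{j-1}{2}}},
\]
where $\epsilon_j$ is a fair sign independent of the beta variable. The
proof of Theorem~\ref{thm:minors} applies without change over $\RR$, with
$Q\in O(m)$ and with $\eta_j$ in place of $\xi_j$. Conditioning on the last
factor gives Corollary 6.2 of \cite{BHNY}.

\begin{cor}
If $G$ is Haar distributed on $SO(2N)$, then
\[
\det(I_{2N}-G)\law2\prod_{j=2}^{2N}
\left(1+\epsilon_j\sqrt{\beta_{\frac12,\frac{j-1}{2}}}\right),
\]
all the variables on the right being independent.
\end{cor}

\begin{proof}
Let $V$ be Haar distributed on $O(2N)$, and let $Z=\det(I_{2N}-V)$. Then
$Z\law\prod_{j=1}^{2N}(1-\eta_j)$. Almost surely this product is nonzero
exactly when $\eta_1=-1$, which has probability $1/2$. Moreover
\[
Z=\det(V)\det(V^T-I_{2N})=\det(V)\,Z,
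\]
so $\{Z\neq0\}$ is contained in $\{\det V=1\}$. The latter event also has
probability $1/2$, and the two agree up to a null set. Hence the law of $Z$
given $\det V=1$ is that of the product given $\eta_1=-1$.
\end{proof}

\end{document}
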